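\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}

\title{\boldmath\bf Electroweak corrections to $W$-boson hadroproduction at small transverse momentum beyond $\Ord(\alpha^2\alpha_s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the electroweak corrections to the inclusive transverse-momentum ($p_T$) distribution of $W$ bosons from $\Ord(\alpha^2\alpha_s)$ to $\Ord(\alpha^2\alpha_s^2)$, at leading power in $p_T/M_W$ and within soft-collinear factorisation.
The result covers all partonic channels and is expressed through parton distributions at the scale $p_T$.
We prove that, at first order in $\alpha$, the soft factor that distinguishes charged-current from neutral-current production has no QCD corrections at any order.
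We derive the mixed four-loop cusp anomalous dimension and obtain the $\Ord(\alpha)$ Sudakov exponent at N$^3$LL accuracy.
We also find that Coulomb scattering of the $W$ boson off the beam spectators makes the collinear factors process dependent at relative order $\alpha\alpha_s^2$, and we evaluate this term in closed form.
\end{abstract}

\section{Introduction}

The $p_T$ distribution of the $W$ boson enters every hadron-collider determination of its mass, and most $W$ bosons are produced with $p_T\ll M_W$.
The distribution starts at $\Ord(\alpha\alpha_s)$ and is known in quantum chromodynamics (QCD) through $\Ord(\alpha\alpha_s^3)$ \cite{nnlo}.
Hollik, Kasprzik, and Kniehl \cite{HKK} calculated its $\Ord(\alpha^2\alpha_s)$ correction, treating a recoiling jet ($j$) and a recoiling photon alike and including photons in the initial state.
The corresponding corrections to $W+j$ production were obtained in Ref.~\cite{KKPS}.
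They have since been extended to off-shell bosons \cite{offshell} and supplemented by two-loop Sudakov logarithms \cite{KKPS,Lindert,LM}.
The next mixed order, $\Ord(\alpha^2\alpha_s^2)$, is usually estimated by multiplying correction factors \cite{Lindert}.
Two-loop amplitudes of this type exist for the bosonic corrections to $Z+j$ production \cite{BCCL}.
We know of no calculation for the $W$ boson.

At small $p_T$, it is natural to count orders relative to the Drell-Yan process.
The corrections of relative order $\alpha\alpha_s$ to on-shell $W$ production are known \cite{Behring}; for $p_T>0$, they have the accuracy of Ref.~\cite{HKK}.
At relative order $\alpha\alpha_s^2$, there are threshold results for the total rates of neutral bosons \cite{AMR,PRS}.
Joint resummation in QCD and quantum electrodynamics (QED) was developed in Refs.~\cite{CFS,BE}, applied to the $W$ boson in Ref.~\cite{ACFS}, and taken to mixed next-to-next-to-leading-logarithmic (NNLL) accuracy for the $Z$ boson in Ref.~\cite{ACCFS}.
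The most accurate charged-current treatment known to us is Ref.~\cite{BRT}.
It resums the mixed next-to-leading logarithms and adds the single logarithm and the constant of relative order $\alpha\alpha_s$.

Here we go one order further in $\alpha_s$.
This cannot be done just by changing colour factors in the Drell-Yan formula, because the charge of the $W$ boson has two effects that are absent there.
First, the $W$ boson radiates soft photons, and these couple to soft gluons through quark loops.
The independence of the two kinds of radiation, used at relative order $\alpha\alpha_s$ in Ref.~\cite{Behring}, therefore fails at higher orders.
We show that a discrete symmetry nevertheless protects the contribution of the $W$ boson from all QCD corrections.
Second, the outgoing $W$ boson scatters off the charged beam spectators.
This is the mechanism by which Collins and Qiu \cite{CQ} found transverse-momentum factorisation to fail in hadron-pair production.
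We show that it affects the charged-current Drell-Yan process at exactly the order considered here.
Its leading term is proportional to $\delta^2(\vec p_T)$, so that it leaves the spectrum at this order unchanged, but must be included in slicing calculations of the total rate.

Section~\ref{sec:two} fixes the notation and states the factorisation property on which we rely.
Section~\ref{sec:three} treats the soft, collinear, and virtual contributions.
Section~\ref{sec:four} assembles the cross section, and Section~\ref{sec:five} summarises the results and their limitations.

\section{Conventions and LO results}
\label{sec:two}

We study $A+B\to W^++X$ for a stable $W$ boson of mass $M$ and rapidity $y$ at centre-of-mass energy $\sqrt S$.
As in Ref.~\cite{HKK}, $X$ is any system of quarks, gluons, and photons, and there are $n_f=5$ massless flavours.
The $W^-$ case follows by charge conjugation.
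We define $a_s=\alpha_s/(4\pi)$ and $a=\alpha/(4\pi)$, denote the coefficient of $a_s^na^m$ by a superscript $(n,m)$, and drop all terms with $m\ge2$.
The colour factors are $C_A=N_c=3$, $C_F=4/3$, and $T_F=1/2$.
The electric charges appear in the combinations
\begin{equation}
Q_W=Q_u-Q_d,\qquad
e_1=\frac{Q_u+Q_d}{2},\qquad
e_2=\frac{Q_u^2+Q_d^2}{2},\qquad
\tau=T_F\sum_fQ_f^2,
\end{equation}
with values $1$, $1/6$, $5/18$, and $11/18$.
The strong coupling obeys $\mathrm{d}a_s/\mathrm{d}\ln\mu^2=-a_s^2(\beta_0+a\beta_{01}+\dots)$, where
\begin{equation}
\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f,\qquad \beta_{01}=-4\tau.
\end{equation}

At leading order (LO), the process $u(p_a)+\bar d(p_b)\to W^+(p)+\gamma$ has the cross section \cite{HKK}
\begin{equation}
\frac{\mathrm{d}\hat\sigma^{W\gamma}}{\mathrm{d}t}
=\frac{\alpha}{C_F\alpha_s}\left[Q_u\xi+Q_d(1-\xi)\right]^2
\frac{\mathrm{d}\hat\sigma^{Wg}}{\mathrm{d}t},\qquad
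\xi=\frac{t}{t+u},
\label{eq:lo}
\end{equation}
where $t=(p_a-p)^2$ and $u=(p_b-p)^2$.
For a soft photon of rapidity $\eta$ in the $W$-boson rest frame, $\xi=(1+\tanh\eta)/2$, and hence
\begin{equation}
\left[Q_u\xi+Q_d(1-\xi)\right]^2
=e_2+e_1Q_W\tanh\eta-\frac{Q_W^2}{4\cosh^2\eta}.
\label{eq:pattern}
\end{equation}

\subsection{Factorisation}

We introduce the impact parameter $\vec b$ through
\begin{equation}
\frac{\mathrm{d}\sigma}{\mathrm{d}y\,\mathrm{d}^2p_T}
=\sigma_0\int\frac{\mathrm{d}^2b}{(2\pi)^2}\,e^{i\vec b\cdot\vec p_T}\,\widetilde W(b),
\qquad
\sigma_0=\frac{\sqrt2\pi G_FM^2}{N_cS},
\end{equation}
and set $\mu_b=2e^{-\gamma_E}/b$ and $x_{a,b}=Me^{\pm y}/\sqrt S$.
Since $\sigma_0$ is of $\Ord(\alpha)$, Ref.~\cite{HKK} corresponds to the order $(1,1)$ of $\widetilde W$.
Our target is the order $(2,1)$.

We take as given the leading-power separation into hard, collinear, and soft factors,
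\begin{equation}
\widetilde W=H\,\mathcal{S}_W\sum_{u,d}|V_{ud}|^2\,
\mathcal{B}^W_{u/A}(x_a,b)\,\mathcal{B}^W_{\bar d/B}(x_b,b)
+(A,x_a\leftrightarrow B,x_b),
\label{eq:fact}
\end{equation}
where the sum runs over the up- and down-type flavours.
The soft overlap is subtracted from $\mathcal{B}^W$.
All Wilson lines follow the physical trajectories, so that they extend to the past for the quarks and to the future for the $W$ boson \cite{BMP,CQ}.
For neutral bosons, this is the theorem of Collins, Soper, and Sterman \cite{CSS}.
Its extension to massive radiating particles \cite{ttbar} underlies Refs.~\cite{ACFS,BRT}.
Unlike those papers, we do not assume the collinear factors to be universal.

Equation~(\ref{eq:fact}) omits exchanges between the spectators of opposite beams.
Through the order $(2,1)$, these cancel as in the neutral case.
Creating a spectator in each beam and exchanging one boson between them uses all three powers of the couplings.
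The single exchange is a phase that depends only on the spectators, and it drops out when they are summed over.
At higher orders, we assume the cancellation.

We regulate rapidity divergences by weighting each final state with $e^{-\delta E}$, where $E$ is the radiated energy in the $W$-boson rest frame and $\delta\to0$ \cite{LNZ}.
Other divergences are regulated in $4-2\epsilon$ dimensions and subtracted in the $\overline{\mathrm{MS}}$ scheme.
If $\mathcal{B}_q$ and $\mathcal{S}_q$ are the factors for $q\bar q$ annihilation into a neutral boson, then $F_q=\mathcal{B}_q\sqrt{\mathcal{S}_q}$ is the usual transverse-momentum-dependent distribution of QCD$\times$QED \cite{BE}, at rapidity scale $\zeta=M^2$.
Writing $F_q^W=\mathcal{B}^W_q\sqrt{\mathcal{S}_q}$, we have
\begin{equation}
\mathcal{S}_W\mathcal{B}^W_u\mathcal{B}^W_{\bar d}=R\,F_u^WF_{\bar d}^W,
\qquad
R=\frac{\mathcal{S}_W}{\sqrt{\mathcal{S}_u\mathcal{S}_d}}.
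\label{eq:Rdef}
\end{equation}

\section{Higher-order results}
\label{sec:three}

We determine in turn the ratio $R$, the difference $F^W-F$, and the evolution of $F$.
We then list the remaining ingredients, which are available in the literature.

\subsection{Soft radiation}
\label{sec:soft}

Let $n=(1,0,0,1)$, $\bar n=(1,0,0,-1)$, and $v=(1,0,0,0)$.
Denote by $J_n$ and $J_{\bar n}$ the classical currents of unit charges arriving at the origin along $n$ and $\bar n$, and by $J_v$ that of a unit charge leaving it along $v$.
The current of the hard process is
\begin{equation}
j_W=Q_uJ_n-Q_dJ_{\bar n}+Q_WJ_v=e_1j_-+Q_Wj_+,
\end{equation}
where
\begin{equation}
j_-=J_n-J_{\bar n},\qquad j_+=J_v+\frac12(J_n+J_{\bar n})
\end{equation}
are separately conserved.
With $Y_n$ and $Y_{\bar n}$ the incoming colour Wilson lines, the soft factor for a current $j$ is
\begin{equation}
\mathcal{S}[j]=\frac{1}{N_c}\tr\langle0|\overline{\mathrm{T}}[O_j^\dagger(b)]\,\mathrm{T}[O_j(0)]|0\rangle,
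\qquad
O_j=Y_{\bar n}^\dagger Y_n\,e^{-ie\int j\cdot A}.
\end{equation}
Thus $\mathcal{S}_W=\mathcal{S}[j_W]$ and $\mathcal{S}_q=\mathcal{S}[Q_qj_-]$.

At $\Ord(\alpha)$, there is one photon propagator, cut or uncut.
Each of its ends is attached either to $j$ or to the electromagnetic current $J_\mathrm{em}$ of the dynamical quarks.
Consequently,
\begin{equation}
\ln\mathcal{S}[j]=\ln\mathcal{S}_\mathrm{QCD}+s_0+s_1[j]+s_2[j]+\Ord(\alpha^2),
\label{eq:s012}
\end{equation}
where $s_k$ is homogeneous of degree $k$ in $j$.
The term $s_2$ is a contraction of free photon fields with classical sources and does not depend on $\alpha_s$.
The terms $s_0$ and $s_1$ contain QCD corrections of all orders.

Now apply charge conjugation, followed by the rotation $\mathcal{R}$ through $\pi$ about the axis $\vec b$.
The QCD action, the vacuum, the points $0$ and $b$, the time ordering, and the regulator are all invariant.
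Charge conjugation maps $Y_n$ to $Y_n^*$, and $\mathcal{R}$ interchanges $n$ and $\bar n$, so that
\begin{equation}
Y_{\bar n}^\dagger Y_n\to Y_n^TY_{\bar n}^*=\left(Y_{\bar n}^\dagger Y_n\right)^T.
\end{equation}
The transposition acts on both the amplitude and its conjugate and leaves the colour trace unchanged.
The current $J_\mathrm{em}$ is rotated and changes sign.
Since $s_1$ contains $J_\mathrm{em}$ exactly once, $s_1[j]=-s_1[\mathcal{R}j]$.
As $\mathcal{R}j_+=j_+$, we conclude that $s_1[j_+]=0$, and therefore
\begin{equation}
s_1[j_W]=e_1s_1[j_-]=\frac12\left(s_1[Q_uj_-]+s_1[Q_dj_-]\right).
\end{equation}
The first three terms of Eq.~(\ref{eq:s012}) thus cancel in $\ln R$.

It remains to evaluate $s_2$.
Its virtual part is scaleless.
The squared eikonal current is $4/k_T^2$ times the left-hand side of Eq.~(\ref{eq:pattern}), in any dimension, so that
\begin{equation}
s_2[j_W]=4a\,(\mu^2e^{\gamma_E})^\epsilon
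\int\frac{\mathrm{d}^{2-2\epsilon}k_T}{\pi^{1-\epsilon}k_T^2}\,e^{i\vec k_T\cdot\vec b}
\int\mathrm{d}\eta\,e^{-\delta k_T\cosh\eta}\left[Q_u\xi+Q_d(1-\xi)\right]^2.
\end{equation}
The first term of Eq.~(\ref{eq:pattern}) cancels against the denominator of $R$, and the second is odd in $\eta$.
The third needs no rapidity regulator and integrates to $-Q_W^2/2$.
This leaves $-2aQ_W^2e^{\epsilon\gamma_E}\Gamma(-\epsilon)(\mu^2b^2/4)^\epsilon$.
Subtracting the pole, we obtain
\begin{equation}
\ln R=2aQ_W^2\ln\frac{\mu^2}{\mu_b^2}+\Ord(\alpha^2)
\qquad\mbox{to all orders in }\alpha_s.
\label{eq:R}
\end{equation}
The one-loop term is known \cite{ACFS}.
The new statement is that it is exact.
The proof uses neither an expansion in $\alpha_s$ nor the masslessness of the quarks in the loops.
Note that $s_1[j_-]$ itself does not vanish; it produces the last term of Eq.~(\ref{eq:G31}) below.

\subsection{Collinear radiation and Coulomb scattering}
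\label{sec:coul}

Consider an active quark or antiquark $i$ of charge $Q_i$ moving along $n$.
To the fields collinear with it, both the other incoming parton and the $W$ boson appear as Wilson lines along $\bar n$.
The first has charge $Q_W-Q_i$ and comes from the past.
The second has charge $Q_W$ and goes to the future.
Their product is the neutral-current line, of charge $-Q_i$, times an infinite line of charge $Q_W$,
\begin{equation}
U(\vec x)=e^{-ieQ_W\phi(\vec x)},\qquad
\phi(\vec x)=\int_{-\infty}^\infty\mathrm{d}s\,\bar n\cdot A(\vec x+s\bar n).
\end{equation}
Contracting Maxwell's equations with $\bar n$ and integrating along the line gives $-\nabla_T^2\phi=e\rho$.
Here $\rho(\vec r)$ is the charge per unit transverse area that crosses the null plane containing the line.
Up to a constant phase, $U$ is then the usual eikonal operator \cite{BKS}, and
\begin{equation}
U^\dagger(\vec b)\,U(\vec0)=\exp\left[i\alpha Q_W\int\mathrm{d}^2r\,\rho(\vec r)\Lambda(\vec r)\right],
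\qquad
\Lambda=\ln\frac{r^2}{(\vec r-\vec b)^2}.
\label{eq:UU}
\end{equation}
Only the spectators contribute, because the active parton sits on the line in both the amplitude and its conjugate.
There are no contractions between the Wilson lines, since $\bar n^2=0$.
Hence
\begin{equation}
F_i^W=F_i+Q_WG_i,
\label{eq:FW}
\end{equation}
where $G_i$ is the QCD correlator defining $F_i$ with one insertion of $i\alpha\int\rho\Lambda$.

To find the order at which $G_i$ starts, let $F^\mp(\lambda)$ be the spin-averaged correlator whose colour line points to the past ($-$) or to the future ($+$), and whose photon line carries a part $\lambda$ of the charge $Q_i$ to the future.
Then $F_i=F^-(0)$ and $F_i^W=F^-(Q_W)$.
By Eq.~(\ref{eq:UU}), $F^\mp(\lambda)=F^\mp(0)+\lambda G^\mp$ at $\Ord(\alpha)$.
Parity and time reversal together reverse all lines and leave a spin-averaged correlator invariant \cite{Sivers}, so that $F^-(\lambda)=F^+(Q_i-\lambda)$.
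It follows that $G^-=-G^+$, or
\begin{equation}
G_i=G^-=-\frac12\left(G^+-G^-\right).
\label{eq:PT}
\end{equation}

The difference $G^+-G^-$ requires a gluon exchange with an infinite colour line, which costs one power of $\alpha_s$.
A charged spectator costs another.
Thus $G_i$ vanishes at the orders $(0,1)$ and $(1,1)$.
At the order $(2,1)$, there is exactly one spectator $s$, produced at tree level.
For $q\to qg$, it is electrically neutral, so that only $g\to q\bar q$ contributes.
The soft overlap does not contribute either, since a charged soft state requires a quark pair and thus a further power of $\alpha_s$.

The tree-level distribution for $g\to q\bar q$ is $\alpha_sP_{qg}(z)/(2\pi^2k_T^2)$, where $P_{qg}=T_F[z^2+(1-z)^2]$.
Its amplitude is proportional to $\vec k_T/k_T^2$, that is, to $\vec r/r^2$ in terms of the distance between the two partons.
In impact-parameter space, the distribution reads
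\begin{equation}
\frac{\alpha_s}{2\pi^2}P_{qg}(z)\int\mathrm{d}^2r\,D(\vec r),\qquad
D=\frac{\vec r\cdot(\vec r-\vec b)}{r^2(\vec r-\vec b)^2}.
\end{equation}
The photon multiplies the integrand by $i\alpha Q_s\Lambda$, with $Q_s=-Q_i$.
In the same way, one exchange with the infinite colour line multiplies it by $i\alpha_s\,\mathbf{T}_i\cdot\mathbf{T}_s\,\Lambda$.
The pair is a colour octet, so that $\mathbf{T}_i\cdot\mathbf{T}_s=C_A/2-C_F=1/(2N_c)$.
Equation~(\ref{eq:PT}) now gives
\begin{equation}
G_{i/g}=-\frac{\alpha\alpha_s^2Q_i}{8\pi^2N_c}P_{qg}(z)\int\mathrm{d}^2r\,D\Lambda^2.
\end{equation}
This integral converges at $\vec r=\vec0$, at $\vec r=\vec b$, and at infinity.
We regard $r$ and $b$ as complex numbers and substitute $r/(r-b)=\varrho e^{i\varphi}$, which yields
\begin{equation}
\mathrm{d}^2r\,D=\frac{\cos\varphi\,\mathrm{d}\varrho\,\mathrm{d}\varphi}{1-2\varrho\cos\varphi+\varrho^2},\qquad
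\Lambda=\ln\varrho^2.
\end{equation}
The regions $\varrho<1$ and $\varrho>1$ contribute equally.
In the first, the angular integral is $2\pi\varrho/(1-\varrho^2)$.
Therefore,
\begin{equation}
\int\mathrm{d}^2r\,D\Lambda^2=2\pi\int_0^1\mathrm{d}x\,\frac{\ln^2x}{1-x}=4\pi\zeta_3,
\label{eq:z3}
\end{equation}
and we arrive at
\begin{equation}
G_{i/g}(z,b)=-\frac{\alpha\alpha_s^2\,\zeta_3}{2\pi N_c}\,Q_i\,P_{qg}(z)+\Ord(\alpha\alpha_s^3).
\label{eq:G}
\end{equation}
This term is finite, nonzero, and independent of $b$.
The factor $\zeta_3$ has the same origin as in the Coulomb correction to pair production of Bethe and Maximon \cite{BM}.

As a check, we repeat the calculation in momentum space with $2-2\epsilon$ transverse dimensions.
The wave function becomes $\vec r\,(r^2)^{\epsilon-1}$, and a phase $\nu\ln r^2$ becomes $-\nu\Gamma(-\epsilon)(\mu^2r^2/4)^\epsilon$.
After Fourier transformation, $m$ exchanges multiply the tree amplitude by $(i\nu)^mh_m(\mu^2/k_T^2)^{m\epsilon}/m!$, where
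\begin{equation}
h_m=[-\Gamma(-\epsilon)]^m\,\frac{\Gamma(1-\epsilon)\Gamma(1+m\epsilon)}{\Gamma(1-(m+1)\epsilon)}.
\end{equation}
For $m=1$, this is the process-dependent absorptive part of the one-loop space-like splitting amplitude \cite{CdFR}.
The $\nu^2$ term of the squared amplitude is proportional to $h_1^2-h_2=6\zeta_3\epsilon+\Ord(\epsilon^2)$.
It vanishes at fixed $k_T$ in four dimensions, in line with the cancellation found for two-loop splitting amplitudes \cite{split2}.
However, the integral $\int_0\mathrm{d}k_T^2\,(k_T^2)^{-1-3\epsilon}$ supplies the pole $-1/(3\epsilon)$ and leaves $-2\zeta_3\nu^2$.
This equals $-\nu^2/(2\pi)$ times Eq.~(\ref{eq:z3}), as it should.

\subsection{Anomalous dimensions}

The universal distributions obey \cite{CSS,BE}
\begin{equation}
\frac{\partial\ln F_q}{\partial\ln\mu^2}=\frac{\Gamma_q}{2}\ln\frac{\mu^2}{\zeta}+B_q+\frac{\gamma_q}{2},\qquad
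\frac{\partial\ln F_q}{\partial\ln\zeta}=\frac{K_q}{2},\qquad
\frac{\mathrm{d}K_q}{\mathrm{d}\ln\mu^2}=-\Gamma_q.
\label{eq:rge}
\end{equation}
Here $\Gamma_q$ and $B_q$ are the coefficients of $1/(1-z)_+$ and $\delta(1-z)$ in the quark splitting function, $\gamma_q$ is the eikonal anomalous dimension, called $f_q$ in Ref.~\cite{eik}, and $K_q$ is the Collins-Soper kernel.
We quote $K_q$ at $\mu=\mu_b$.
The nonvanishing terms through two loops are \cite{MVV,eik,LZ,dFSR}
\begin{align}
\Gamma_q&=4(a_sC_F+aQ_q^2)+4a_s^2C_F\left[C_A\left(\tfrac{67}{9}-2\zeta_2\right)-\tfrac{20}{9}T_Fn_f\right],
\nonumber\\
B_q&=3(a_sC_F+aQ_q^2)+a_sC_F(a_sC_F+2aQ_q^2)\left(\tfrac32-12\zeta_2+24\zeta_3\right)
\nonumber\\
&\quad+a_s^2C_F\left[C_A\left(\tfrac{17}{6}+\tfrac{44}{3}\zeta_2-12\zeta_3\right)-T_Fn_f\left(\tfrac23+\tfrac{16}{3}\zeta_2\right)\right],
\nonumber\\
K_q&=a_s^2C_F\left[C_A\left(28\zeta_3-\tfrac{808}{27}\right)+\tfrac{224}{27}T_Fn_f\right],
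\qquad
\gamma_q=-K_q-2a_s^2\zeta_2C_F\beta_0.
\label{eq:two}
\end{align}

The mixed terms at higher orders come from the same integrals as the QCD terms, with the group factors evaluated for SU(3)$\times$U(1).
A Casimir $a_sC_F$ becomes $a_sC_F+aQ^2$, with the charge of the line on which it acts.
A factor $C_A$ or $T_Fn_f$ belongs to a definite gauge boson, which must be a gluon at first order in $\alpha$.
Some QCD colour factors combine diagrams that are treated differently by these rules.
We separate them by inserting vacuum polarisations into one-loop diagrams, a technique familiar from large-$n_f$ calculations \cite{bubble}.

Let $\chi=(-\mu^2/k^2)^\epsilon$.
Consider a one-boson exchange with a single logarithmic ultraviolet divergence, and multiply the propagator by $\chi^l$.
The result has the form $I(\epsilon,\omega)/\omega$, where $\omega=(l+1)\epsilon$ and $I$ is regular at the origin.
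We write $I(\epsilon,0)=g(\epsilon)=g_0+g_1\epsilon+\dots$, normalised so that $g_0$ is the one-loop anomalous dimension.
A renormalised $m$-loop insertion $\Delta=\sum_l\Delta_l\chi^l$ then contributes
\begin{equation}
(m+1)\left[g(\epsilon)\sum_l\frac{\Delta_l(\epsilon)}{l+1}\right]_{\epsilon^0}
\label{eq:ins}
\end{equation}
to the anomalous dimension.
Indeed, the finiteness of $\Delta$ implies that $\sum_l\Delta_l\omega^r$ is finite for every $r\ge0$.
The regular function $[I(\epsilon,\omega)-g(\epsilon)]/\omega$ therefore produces no pole.
The anomalous dimension is the number of loops times the residue of the remaining simple pole, which is Eq.~(\ref{eq:ins}).

With the group factors removed, the one- and two-loop insertions are $-\Pi_1$ and $-\Pi_2$, where \cite{BCKR}
\begin{align}
\Pi_1&=\pi_1\chi-\frac{4}{3\epsilon},&
\pi_1&=\frac{4}{3\epsilon}+\frac{20}{9}+\left(\frac{112}{27}-\frac23\zeta_2\right)\epsilon+\dots,
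\nonumber\\
\Pi_2&=\pi_2\chi^2-\frac2\epsilon,&
\pi_2&=\frac2\epsilon+c_2+d_2\epsilon+\dots,\qquad c_2=\frac{55}{3}-16\zeta_3.
\end{align}
The constant $d_2$ is fixed below.
For these two insertions, Eq.~(\ref{eq:ins}) gives
\begin{equation}
-\frac{20}{9}g_0+\frac43g_1
\qquad\mbox{and}\qquad
-c_2g_0+4g_1.
\label{eq:ins12}
\end{equation}

\subsubsection{Three loops}

The mixed three-loop terms of $\Gamma_q$, $B_q$, and $\gamma_q$ were first obtained from form factors in Ref.~\cite{AMR}.
We derive them here in our normalisation, together with that of $K_q$.

The quantities $\Gamma_q$, $\gamma_q$, and $K_q$ are defined by Wilson lines.
A photon joining two Wilson lines contributes only at one loop.
A photon joining a Wilson line to a quark loop requires at least three gluons on that loop, by Furry's theorem.
At the order $(2,1)$, the photon therefore lies inside a quark loop, and we have to replace $C_F^2T_Fn_f$ by $C_F\tau$ in the three-loop results of Refs.~\cite{MVV,eik,LZ}.
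This gives
\begin{gather}
\Gamma^{(2,1)}=-4c_2C_F\tau,\qquad
K^{(2,1)}=\kappa C_F\tau,\qquad
\gamma^{(2,1)}=(8\zeta_2-\kappa)C_F\tau,
\nonumber\\
\kappa=\frac{3422}{27}-\frac{608}{9}\zeta_3-32\zeta_4.
\label{eq:eik21}
\end{gather}

The relevant part of $B^{(3,0)}$ is $C_F^2(C_FB_F+C_AB_A+T_Fn_fB_f)$, with \cite{MVV}
\begin{align}
B_F&=\tfrac{29}{2}+18\zeta_2+68\zeta_3+144\zeta_4-32\zeta_2\zeta_3-240\zeta_5,
\nonumber\\
B_A&=\tfrac{151}{4}-\tfrac{410}{3}\zeta_2+\tfrac{844}{3}\zeta_3-\tfrac{494}{3}\zeta_4+16\zeta_2\zeta_3+120\zeta_5,
\nonumber\\
B_f&=-46+\tfrac{40}{3}\zeta_2-\tfrac{272}{3}\zeta_3+\tfrac{232}{3}\zeta_4.
\end{align}
In one part of $B_f$, which we call $B_\tau$, one of the two Casimirs acts on the closed loop.
This part is the insertion of $-\Pi_2$.
Comparing the first expression in Eq.~(\ref{eq:ins12}) with Eq.~(\ref{eq:two}), we find $g_0=3$ and $g_1=9/2-4\zeta_2$.
The second expression then gives $B_\tau=-37-16\zeta_2+48\zeta_3$, and
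\begin{equation}
B_q^{(2,1)}=Q_q^2C_F\left[3C_FB_F+C_AB_A+T_Fn_f(B_f-B_\tau)\right]+C_F\tau B_\tau.
\label{eq:B21}
\end{equation}
There is no factor of two in front of $B_A$, because the Casimir to which $C_A$ belongs must remain a colour Casimir.

\subsubsection{Four loops}

For N$^3$LL accuracy, we also need $\Gamma_q^{(3,1)}$.
For Wilson lines in a representation with Casimir $C_R$ and dimension $N_R$, the four-loop QCD terms that can contain one photon are \cite{cusp4}
\begin{equation}
C_RC_FT_Fn_f\left(C_Fw_F+C_Aw_A+T_Fn_fw_f\right)+n_f\frac{d_F^{abcd}d_R^{abcd}}{N_R}w_d,
\end{equation}
where $d^{abcd}$ is the symmetrised trace of four generators and
\begin{align}
w_F&=\tfrac{1144}{9}+\tfrac{1184}{3}\zeta_3-640\zeta_5,
\nonumber\\
w_A&=-\tfrac{68132}{81}+\tfrac{880}{3}\zeta_2+\tfrac{7424}{9}\zeta_3-352\zeta_4-256\zeta_2\zeta_3+320\zeta_5,
\nonumber\\
w_f&=\tfrac{9568}{81}-\tfrac{2560}{9}\zeta_3+128\zeta_4,
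\qquad
w_d=256\zeta_2-\tfrac{256}{3}\zeta_3-\tfrac{1280}{3}\zeta_5.
\end{align}
In $C_Aw_A+T_Fn_fw_f$, the factor $C_A$ or $T_Fn_f$ belongs either to the boson that gives $C_R$ or to the boson that gives $C_F$.
In the second case, neither boson can be a photon at $\Ord(\alpha)$, so that this part, $w'$, must be removed.
It is precisely the part that survives for abelian Wilson lines, and it is therefore given by the insertion of the three-loop photon vacuum polarisation.

A convenient one-loop quantity for this purpose is $-K$.
The Wilson lines radiate a boson of mass $m$ with a density proportional to $\mathrm{d}^2k_T/(k_T^2+m^2)$ per unit rapidity.
By the dispersion relation, a dressed propagator is thus evaluated at $k^2=-k_T^2$.
Its Fourier transform at $\mu=\mu_b$ yields
\begin{equation}
I(\epsilon,\omega)=4e^{\gamma_E(\epsilon-2\omega)}\frac{\Gamma(1-\omega)}{\Gamma(1+\omega-\epsilon)}
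=4+2\zeta_2\epsilon(2\omega-\epsilon)+\dots,
\end{equation}
so that $g=4-2\zeta_2\epsilon^2+\dots$.
With this $g$, Eq.~(\ref{eq:ins12}) reproduces $\Gamma^{(2,1)}$.
The finite part of the same insertion relates $d_2$ to Eq.~(\ref{eq:eik21}),
\begin{equation}
\kappa=\left[\frac{\pi_2I(\epsilon,3\epsilon)}{3\epsilon}-\frac{2I(\epsilon,\epsilon)}{\epsilon^2}\right]_{\epsilon^0}
=\frac43(d_2+2\zeta_2).
\end{equation}

The $C_FC_A$ and $C_FT_Fn_f$ terms of the three-loop vacuum polarisation, divided by $C_F$, have the form
\begin{equation}
\Pi_3=\pi_3\chi^3-\frac{\beta_0}{\epsilon}\pi_2\chi^2-Z,\qquad
\pi_3=\frac{p_2}{\epsilon^2}+\frac{p_1}{\epsilon}+p_0+\dots,
\end{equation}
where $Z$ consists of poles only.
The finiteness of $\Pi_3$ requires $p_2=4\beta_0/3$ and fixes the double pole of $Z$ to be $-2\beta_0/(3\epsilon^2)$.
The value at $\chi=1$ is $c_3=p_0-\beta_0d_2$, which is known to be \cite{BCKR}
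\begin{equation}
c_3=C_A\left(\tfrac{44215}{162}-\tfrac{1816}{9}\zeta_3-\tfrac{80}{3}\zeta_5\right)
+T_Fn_f\left(-\tfrac{7402}{81}+\tfrac{608}{9}\zeta_3\right).
\end{equation}
Since $g_1=0$, we do not need $p_1$.
Equation~(\ref{eq:ins}) gives
\begin{equation}
w'=-4\left[g\left(\frac{\pi_3}{4}-\frac{\beta_0\pi_2}{3\epsilon}-Z\right)\right]_{\epsilon^0}
=-4p_0+\frac{16}{3}\beta_0d_2+\frac83\beta_0\zeta_2
=-4c_3+\beta_0\kappa.
\end{equation}

In the quartic invariant, any of the four indices can be the photon.
This gives $4Q_q\sum_fQ_f\,d_F^{abc}d_F^{abc}/N_c$, where the symmetrised traces of three generators satisfy $d_F^{abc}d_F^{abc}=5/6$.
Altogether,
\begin{equation}
\Gamma_q^{(3,1)}=C_F\tau\left(2C_Fw_F+C_A\tilde w_A+T_Fn_f\tilde w_f\right)
+\frac{10}{9}\,w_d\,Q_q\sum_fQ_f,
\label{eq:G31}
\end{equation}
with
\begin{align}
\tilde w_A&=-\tfrac{17344}{81}+\tfrac{880}{3}\zeta_2+\tfrac{7168}{27}\zeta_3-\tfrac{704}{3}\zeta_4-256\zeta_2\zeta_3+\tfrac{640}{3}\zeta_5,
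\nonumber\\
\tilde w_f&=-\tfrac{6352}{81}-\tfrac{2816}{27}\zeta_3+\tfrac{256}{3}\zeta_4.
\end{align}

The coefficient $\tilde w_f$ can be checked without using $w_f$ or $c_3$, because it arises solely from the chain $\Delta=2\Pi_1\Pi_2$.
For this chain, Eq.~(\ref{eq:ins}) yields $32(5c_2/9-\kappa/12-56/27)$, which equals the value above.

\subsection{Virtual corrections and matching coefficients}

The hard factor $H$ is the squared on-shell amplitude for $u\bar d\to W^+$, with its infrared poles minimally subtracted and normalised to the Born term.
It contains all loops of heavy particles and does not depend on $b$.
We need its two-loop QCD part \cite{MvdMvN} and its orders $(0,1)$ and $(1,1)$, which follow from the form factor of Ref.~\cite{Behring}.
Equations~(\ref{eq:R}) and (\ref{eq:rge}) imply that, at $\mu=M$, the $\Ord(\alpha)$ term of $\mathrm{d}\ln H/\mathrm{d}\ln\mu^2$ is
\begin{equation}
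-a(6e_2+2Q_W^2)=-a\left[5(Q_u^2+Q_d^2)-4Q_uQ_d\right].
\end{equation}
This agrees with the single pole of the one-loop virtual correction in Eq.~(31) of Ref.~\cite{Behring}.

For $\mu_b\gg\Lambda_\mathrm{QCD}$ and $\mu^2=\zeta=\mu_b^2$, we have $F_q=\sum_jC_{qj}\otimes f_j(\mu_b)$.
Here $f_j$ are the $\overline{\mathrm{MS}}$ parton distribution functions (PDFs), including that of the photon.
To first order,
\begin{align}
C_{qq}&=\delta(1-z)+(a_sC_F+aQ_q^2)\left[2(1-z)-\zeta_2\delta(1-z)\right],
\nonumber\\
C_{qg}&=4a_sT_Fz(1-z),\qquad C_{q\gamma}=4aN_cQ_q^2z(1-z).
\end{align}
The coefficients $C^{(2,0)}$ are given in this scheme in Ref.~\cite{ESV}.
The coefficients $C^{(1,1)}$ follow from their abelian parts, as in Ref.~\cite{CdFDM}.
One replaces $C_F^2$ by $2C_FQ_q^2$ in $C_{qq}$ and $C_{q\bar q}$.
In $C_{qg}$, one replaces $C_FT_F$ by $Q_q^2T_F$ for an incoming gluon and by $C_FN_cQ_q^2$ for an incoming photon.

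\section{Results for the cross section}
\label{sec:four}

We now insert Eqs.~(\ref{eq:R}) and (\ref{eq:FW}) into Eq.~(\ref{eq:fact}), set $\mu=M$, and solve Eq.~(\ref{eq:rge}).
With $\ell=\ln(M^2/\mu_b^2)$, we obtain
\begin{align}
\widetilde W(b)&=H\,e^{-\Omega(\ell)}\,\Phi(\mu_b)+\widetilde W_\mathrm{C},
\label{eq:master}\\
\Omega(\ell)&=\int_0^\ell\mathrm{d}t\left[\bar\Gamma\,t-2\bar B-\bar\gamma\right]_{\mu^2=M^2e^{-t}}
-\bar K(\mu_b)\,\ell-2aQ_W^2\ell,
\label{eq:Omega}\\
\Phi(\mu)&=\sum_{u,d}|V_{ud}|^2(C\otimes f)_{u/A}(x_a,\mu)\,(C\otimes f)_{\bar d/B}(x_b,\mu)
+(A,x_a\leftrightarrow B,x_b).
\end{align}
A bar denotes the average over $q=u,d$.
By Eq.~(\ref{eq:G}), the Coulomb term starts with
\begin{align}
\widetilde W_\mathrm{C}=-\frac{\alpha\alpha_s^2\zeta_3}{18\pi}\sum_{u,d}|V_{ud}|^2
\big[&2\,(P_{qg}\otimes f_{g/A})(x_a)\,f_{\bar d/B}(x_b)
\nonumber\\
&+f_{u/A}(x_a)\,(P_{qg}\otimes f_{g/B})(x_b)\big]+(A,x_a\leftrightarrow B,x_b).
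\label{eq:WC}
\end{align}

At $\Ord(\alpha)$, N$^3$LL accuracy of $\Omega$ means that all terms $aa_s^n\ell^k$ with $k\ge n-1$ are known.
By Eq.~(\ref{eq:Omega}), these involve $\Gamma_q$ through the order $(3,1)$, and $B_q$, $\gamma_q$, and $K_q$ through the order $(2,1)$.
They also involve the QCD coefficients and the four-loop running of $\alpha_s$ in the product group, which are known \cite{MVV,eik,LZ,cusp4,BP}.
The last term of Eq.~(\ref{eq:Omega}) is exact.
Equations~(\ref{eq:eik21}), (\ref{eq:B21}), and (\ref{eq:G31}) therefore complete the exponent at this accuracy.
For comparison, Ref.~\cite{BRT} includes the mixed terms with $k\ge n+1$ and the single term $n=k=1$.

Expanding in $a_s=a_s(M)$, we find
\begin{align}
\Omega^{(1,0)}&=C_F(2\ell^2-6\ell),\qquad
\Omega^{(0,1)}=e_2(2\ell^2-6\ell)-2Q_W^2\ell,
\nonumber\\
\Omega^{(1,1)}&=-6C_Fe_2(1-8\zeta_2+16\zeta_3)\,\ell,
\nonumber\\
\Omega^{(2,0)}&=C_F\beta_0\left(\tfrac43\ell^3-3\ell^2+2\zeta_2\ell\right)+\tfrac12\Gamma^{(2,0)}\ell^2-2B^{(2,0)}\ell,
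\nonumber\\
\Omega^{(2,1)}&=C_F\beta_{01}\left(\tfrac43\ell^3-3\ell^2+2\zeta_2\ell\right)+\tfrac12\Gamma^{(2,1)}\ell^2-2\bar B^{(2,1)}\ell
+\tfrac12\beta_0\ell\,\Omega^{(1,1)}.
\label{eq:Oexp}
\end{align}
The last term comes from the running of $\alpha_s$ in the mixed two-loop term of $B_q$.
For $E=e^{-\Omega}$, it follows that
\begin{equation}
E^{(2,1)}=-\Omega^{(2,1)}+\Omega^{(1,0)}\Omega^{(1,1)}+\Omega^{(0,1)}\Omega^{(2,0)}
-\tfrac12\big(\Omega^{(1,0)}\big)^2\Omega^{(0,1)}.
\end{equation}

Let $\Sigma(p_T)$ be the cross section per unit rapidity for transverse momenta below $p_T$, and let $L=\ln(M^2/p_T^2)$.
Then $\Sigma=\sigma_0\int_0^\infty\mathrm{d}b\,p_TJ_1(bp_T)\widetilde W(b)$.
At each order, $\widetilde W$ is a polynomial in $\ell$, and all the necessary integrals are generated by
\begin{equation}
\int_0^\infty\mathrm{d}b\,p_TJ_1(bp_T)\,e^{x\ell}
=e^{x(L+2\gamma_E)}\frac{\Gamma(1+x)}{\Gamma(1-x)}
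=\exp\left(xL-\tfrac23\zeta_3x^3-\tfrac25\zeta_5x^5-\dots\right).
\end{equation}
We thus have to set $\mu_b=p_T$ and apply $\exp(-\frac23\zeta_3\partial_L^3-\frac25\zeta_5\partial_L^5-\dots)$ to $E\Phi$.
The $k$th derivative of $\Phi$ is of order $k$ in the couplings, and that of $E$ is of order at least $k/2$.
Through the order $(2,1)$, Leibniz's rule gives
\begin{equation}
\Sigma(p_T)=\sigma_0H\left[\mathcal{E}\,\Phi-2\zeta_3\left(E''\Phi'+E'\Phi''\right)\right]+\Sigma_0,
\qquad
\mathcal{E}=E-\tfrac23\zeta_3\partial_L^3E-\tfrac25\zeta_5\partial_L^5E.
\label{eq:Sigma}
\end{equation}
Here $E=E(L)$, $\Phi=\Phi(p_T)$, and primes denote derivatives with respect to $L$.
The derivatives $\Phi'$ and $\Phi''$ are needed only to second order, where the splitting functions are known \cite{dFSR}.

The quantity $\Sigma_0$ collects the third-order terms that contain no logarithm.
These include the three-loop hard factor, the three-loop coefficients $C$, and Eq.~(\ref{eq:WC}).
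It is independent of $p_T$ at this order.
Hence, for $\Lambda_\mathrm{QCD}\ll p_1<p_2\ll M$, it cancels in
\begin{equation}
\frac{\mathrm{d}\sigma}{\mathrm{d}y}(p_T>p_1)-\frac{\mathrm{d}\sigma}{\mathrm{d}y}(p_T>p_2)=\Sigma(p_2)-\Sigma(p_1).
\label{eq:bin}
\end{equation}
Equations~(\ref{eq:Oexp})--(\ref{eq:bin}) give the leading-power dependence of the observable of Ref.~\cite{HKK} on the minimum-$p_T$ cut at $\Ord(\alpha^2\alpha_s^2)$.
They include the mixed correction to $W+j$ production and the second-order QCD corrections to $W+\gamma$ production and to the photon-initiated channels.
For $n_f=5$, the closed forms above evaluate to
\begin{align}
\bar\Gamma^{(3,1)}&\approx-250.9,\qquad
\Omega^{(2,1)}\approx-4.346\,\ell^3-49.01\,\ell^2-117.0\,\ell,
\nonumber\\
\mathcal{E}^{(2,1)}&\approx-1.975L^6+32.46L^5-152.8L^4+291.6L^3-1234L^2+3645L+\mbox{const}.
\end{align}

One qualification is necessary.
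Equation~(\ref{eq:Sigma}) contains the PDFs at the scale $p_T$.
To relate them to PDFs at a fixed scale with the same formal accuracy, one needs the splitting functions of the order $(2,1)$.
These are process independent, but we have not calculated them beyond their end-point terms and know of no complete published result.
At a fixed factorisation scale, $\mathrm{d}\sigma/\mathrm{d}p_T^2$ at $\Ord(\alpha^2\alpha_s^2)$ consists of the terms $L^k/p_T^2$ with $k=0,\dots,5$.
Our result fixes those with $k\ge1$ completely.
It fixes the one with $k=0$ up to the convolution of these splitting functions with the Born luminosity.

Although Eq.~(\ref{eq:WC}) drops out of Eq.~(\ref{eq:bin}), it is part of the cross section below the cut.
A slicing calculation of $W$ production at relative order $\alpha\alpha_s^2$ that used the neutral-current collinear factors would miss the term $\sigma_0\widetilde W_\mathrm{C}$.
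For positive PDFs, this term is negative, and it does not vanish as the cut is lowered.
Calculations at relative order $\alpha\alpha_s$ are not affected.

\section{Conclusions}
\label{sec:five}

We have carried the electroweak corrections to the inclusive $p_T$ distribution of the $W$ boson to $\Ord(\alpha^2\alpha_s^2)$ in the region $p_T\ll M_W$, with the result given in Eq.~(\ref{eq:Sigma}).
We have also determined the $\Ord(\alpha)$ Sudakov exponent at N$^3$LL accuracy.
The charge of the $W$ boson enters the long-distance factors in two ways.
Its soft radiation is described exactly, at first order in $\alpha$, by the one-loop factor~(\ref{eq:R}).
Its Coulomb scattering off the spectators breaks the universality of the collinear factors, beginning with Eq.~(\ref{eq:G}).

Equation~(\ref{eq:R}) is an identity for Wilson-line correlators and does not depend on factorisation.
The statements about cross sections rest on Eq.~(\ref{eq:fact}), which we have not proved to all orders.
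We have not calculated the Coulomb term beyond its first order, the rest of the constant $\Sigma_0$, or the full mixed three-loop splitting functions, and we have made no numerical study.
Power corrections are omitted; as usual for radiation off a massive charge \cite{BGT}, they are expected to be linear in $p_T/M_W$.
The $\Ord(\alpha^2\alpha_s^2)$ correction at $p_T\sim M_W$ requires the two-loop amplitudes for $W+j$ production and remains open.

\end{document}
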